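\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ddc}{dd^c}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PSH}{PSH}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Explicit model potentials and geodesic rays]{Explicit Nonuniqueness for Model Potentials and Weak Geodesic Rays}
\author{Claude}
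\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Xiao on \(\CP^1\): a positive-mass
model potential is not determined by its non-pluripolar Monge--Amp\`ere measure
and its multiplier ideals, and a bounded weak geodesic ray is not determined by
its initial point and tangent. Both counterexamples are obtained from a
rotation-invariant formula by replacing \(\log|z|\) with the potential of a
measure that lives on a polar set and has vanishing moments. The rays are given
in closed form and are checked directly, without test curves or Legendre
duality. The formulas also show that the model potentials can have exactly the
same contact set, and that the rays can coincide up to any prescribed time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By work of Semmes and Donaldson \cite{Semmes92,Donaldson99}, geodesics of
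K\"ahler potentials are solutions of a homogeneous complex Monge--Amp\`ere
equation. Weak solutions with given endpoints exist by \cite{Chen00}. For the
initial value problem, Rubinstein--Zelditch proved uniqueness among
nondegenerate \(C^3\) solutions \cite{RZ17}. Weak rays are Legendre dual to
curves of model potentials \cite{RWN14,Darvas17,DDL18}, and the non-pluripolar
measure of a model potential is determined by its zero-contact set
\cite{DNT21}.

Against this background, Darvas asked whether a bounded weak geodesic starting
at zero is determined by its initial tangent, and whether a positive-mass model
potential is determined by its zero-contact set
\cite[Questions~5.1 and~5.2]{Darvas26}. Xiao answered both questions in the
negative \cite[Theorems~A and~B]{Xiao26}. We reprove these two theorems, each
with a small addition. Throughout, \(\omega\) is the Fubini--Study form of area
one on \(\CP^1\).

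Both proofs rest on one object: a probability measure \(\mu\neq\delta_0\) that
is carried by a polar set and whose logarithmic potential \(p_\mu\) equals
\(\log|z|\) outside a small disk. We call such a measure a \emph{source}. Atomic
examples go back to Wolff \cite{Wolff21}, who obtained them by packing a disk
with smaller disks; see \cite[Example~3]{Feinstein14} for a modern account.
Sources are special Arens--Singer measures, and Arens--Singer measures that
charge polar sets also appear in \cite[Section~6]{Khabibullin20}.

\subsection{Model potentials with a prescribed measure}

\begin{thmA}
Let \(\rho\in(0,1)\). There are a closed Fubini--Study disk \(C\) of area
\(1-\rho\) and normalized model potentials \(\phi\neq\psi\) in
\(\PSH(\CP^1,\omega)\) with
\[
 \langle\omega+\ddc\phi\rangle=\langle\omega+\ddc\psi\rangle=\one_C\,\omega,
 \qquad
 \{\phi=0\}=\{\psi=0\}=C.
\]
All Lelong numbers of \(\phi\) and \(\psi\) vanish, and
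\(\cI(c\phi)=\cI(c\psi)=\OO_{\CP^1}\) for all \(c>0\).
\end{thmA}

In \cite[Theorem~A]{Xiao26} the contact sets agree with \(C\) almost
everywhere; here they are equal to \(C\).

The use of a disk packing for this problem, and the idea of removing atoms by
averaging over a polar Cantor set, are due to Xiao. There they are applied to
potentials: one sums infinitely many rotated cap potentials, averages the sum,
and locates the poles of the average. We apply them only to a measure, for
which the main point to check is the vanishing of its moments. The potential
is then
\[
 \rho\,p_\mu+\mathrm{const}-\tfrac12\log(1+|z|^2)
\]
off \(C\) and zero on \(C\), and the maximum principle shows that it is model.

\subsection{Rays with a prescribed initial tangent}

\begin{thmB}
There are distinct bounded weak geodesic rays \((u_t)_{t\geq0}\) and
\((v_t)_{t\geq0}\) on \((\CP^1,\omega)\) with \(u_0=v_0=0\) and
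\(\dot u_0=\dot v_0\) at every point of \(\CP^1\). Given \(T>0\), they can be
chosen so that \(u_t=v_t\) for \(0\leq t\leq T\).
\end{thmB}

The first sentence is \cite[Theorem~B]{Xiao26}. Its proof there perturbs a
curve of cap potentials, establishes concavity of the perturbed curve by
derivative estimates, checks that every slice is model, and applies the
Ross--Witt Nystr\"om correspondence. We replace these steps with a formula. Put
\(x=\log|z|\) and \(\chi(s)=\frac12\log\cosh(\max\{s,0\})\). The rays are
\[
 \chi(q+t)-\chi(x)+\chi(-x-2t)-\chi(-x),
\]
with \(q=x\) for \(u_t\) and \(q=\frac12(x+p_\mu)\) for \(v_t\). The first is a
standard rotation-invariant ray, which contracts the two hemispheres toward
\(0\) at different speeds. The gap that opens between them leaves room to
change \(x\) into \(q\) in the term describing the outer hemisphere. This
change is invisible at \(t=0\).

\subsection*{Structure of the paper}

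Section~\ref{sec:preliminaries} fixes definitions and lists the classical facts
we use. Section~\ref{sec:sources} constructs sources. Theorem~A is proved in
Section~\ref{sec:models} and Theorem~B in Section~\ref{sec:rays}; these two
sections are independent of each other.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Model potentials and rays}

\begin{setup}[Normalization]
Let \(z\) be the affine coordinate on \(\CP^1\). We take
\(\ddc\log|z-a|=\delta_a\) and
\[
 \omega=\ddc f,\qquad f(z)=\tfrac12\log(1+|z|^2).
\]
The disk \(\{|z|<r\}\) then has area \(r^2/(1+r^2)\). A compactly supported
probability measure \(\mu\) on \(\CC\) has the subharmonic potential
\[
 p_\mu(z)=\int\log|z-a|\,d\mu(a),\qquad \ddc p_\mu=\mu.
\]
\end{setup}

\begin{defn}[Model potentials]
For an upper semicontinuous function \(g\), let \(P(g)\) be the largest
\(\omega\)-psh function below \(g\). A function \(\phi\in\PSH(\CP^1,\omega)\)
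with \(\sup\phi=0\) is a \emph{normalized model potential} if
\[
 \phi=\Bigl(\lim_{A\to\infty}P(\min\{\phi+A,0\})\Bigr)^*.
\]
\end{defn}

\begin{defn}[Rays, as in {\cite[Section~4]{Darvas26}}]
Let \(\HH=\{\operatorname{Re}w>0\}\), and let
\(\pi\colon\CP^1\times\HH\to\CP^1\) be the projection. A family
\((u_t)_{t\geq0}\) of bounded functions is a \emph{bounded weak geodesic ray
from zero} if \(u_t\to u_0=0\) in \(L^1\) as \(t\to0\), if
\(\sup u_t\leq A(1+t)\) for some constant \(A\), and if
\(u(z,w)=u_{\operatorname{Re}w}(z)\) is \(\pi^*\omega\)-psh with
\[
 (\pi^*\omega+\ddc u)^2=0\quad\text{on }\CP^1\times\HH.
\]
Its initial tangent is the pointwise limit \(\dot u_0=\lim_{t\to0^+}u_t/t\).
\end{defn}

\subsection{Classical facts}

A subset of \(\CC\) is \emph{polar} if some subharmonic function
\(\not\equiv-\infty\) equals \(-\infty\) on it. Polar sets have area zero.
Besides the Vitali covering theorem and the maximum principle, we use the
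following.

\begin{itemize}
\item[(F1)] Let \(K\) be a compact polar subset of an open set
\(\Omega\subset\CC\). A subharmonic function on \(\Omega\setminus K\) that is
bounded above near \(K\) extends subharmonically to \(\Omega\)
\cite[Theorem~3.6.1]{Ransford95}.

\item[(F2)] For \(\phi\in\PSH(\CP^1,\omega)\), the non-pluripolar measure is
\(\langle\omega+\ddc\phi\rangle=\one_{\{\phi>-\infty\}}(\omega+\ddc\phi)\). It
puts no mass on polar sets \cite{BEGZ10}.

\item[(F3)] The Lelong number of \(\phi\) at a point is the mass of
\(\omega+\ddc\phi\) at that point. If it is zero, then \(e^{-c\phi}\) is
integrable near the point for every \(c>0\) \cite{Skoda72}.

\item[(F4)] For locally bounded psh functions \(V\) on an open subset of
\(\CC^2\), the measure \((\ddc V)^2\) puts no mass on pluripolar sets. It is
continuous along decreasing sequences with locally bounded limit \cite{BT82}.
\end{itemize}

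\section{Sources}\label{sec:sources}

\begin{defn}[Sources]
Let \(0<\eps<1\). An \emph{\(\eps\)-source} is a probability measure \(\mu\)
with compact support in \(\{|a|<\eps\}\) that is carried by a countable union
of compact polar sets and satisfies
\[
 \int a^n\,d\mu(a)=0\qquad\text{for all }n\geq1.
\]
\end{defn}

The Dirac mass \(\delta_0\) is an \(\eps\)-source, and so is the average of two
\(\eps\)-sources.

\begin{lem}[Potential of a source]\label{lem:potential}
Let \(\mu\) be an \(\eps\)-source and \(p=p_\mu\).
\begin{itemize}
\item[(i)] We have \(p=\log|z|\) for \(|z|\geq\eps\), and \(p<\log\eps\) for
\(|z|<\eps\).
\item[(ii)] On each disk \(\{|z|<R\}\) with \(R>1\), the function \(p\) is a
decreasing limit of subharmonic functions \(p_N\), where \(p_N\) is harmonic
off a compact polar set \(K_N\subset\{|z|<\eps\}\).
\end{itemize}
\end{lem}

\begin{proof}
For \(|z|\geq\eps\), integrate the expansion
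\[
 \log|z-a|=\log|z|-\operatorname{Re}\sum_{n\geq1}\frac{a^n}{nz^n},
\]
which converges uniformly on the support of \(\mu\). This gives \(p=\log|z|\).
In \(\{|z|<\eps\}\) the function \(p\) is subharmonic and nonconstant, so the
maximum principle completes (i).

For (ii), choose increasing compact polar sets
\(K_N\subset\operatorname{supp}\mu\) whose union carries \(\mu\), and put
\[
 p_N(z)=\log(2R)+\int_{K_N}\log\frac{|z-a|}{2R}\,d\mu(a).
\]
The integrand is negative for \(|z|<R\), so \(p_N\downarrow p\) there by
monotone convergence.
\end{proof}

\begin{lem}[Atomless sources]\label{lem:existence}
For every \(\eps\in(0,1)\) there is an \(\eps\)-source without atoms.
\end{lem}

\begin{proof}
We start with Wolff's identity. By the Vitali covering theorem, the punctured
unit disk contains countably many disjoint closed disks that cover it up to a
set of area zero. Let \(a_j\neq0\) be their centers and \(r_j\) their radii.
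The mean value property gives
\begin{equation}\label{eq:wolff}
 \sum_j r_j^2a_j^n=\frac1\pi\int_{|a|<1}a^n\,dA(a)=
 \begin{cases}1,&n=0,\\0,&n\geq1.\end{cases}
\end{equation}

Next let \(\ell_n=\exp(-3^n)\). Since \(\sum_{k>n}\ell_k<\ell_n\), the
continuous map
\[
 \{0,1\}^{\mathbb N}\longrightarrow[0,\tfrac12],\qquad
 \xi\longmapsto\sum_{n\geq1}\xi_n\ell_n,
\]
is injective. Let \(K\) be its image and \(\sigma\) the image of the fair
coin-tossing measure, which has no atoms. For \(s\in K\), the points of \(K\)
that share their first \(n\) digits with \(s\) have measure \(2^{-n}\) and lie
within \(\ell_n\) of \(s\). All other points of \(K\) lie within distance
\(1\). Hence \(p_\sigma(s)\leq-(3/2)^n\) for every \(n\), and \(K\) is polar.

Now set
\[
 \mu=\sum_j r_j^2\,(s\mapsto\eps a_js)_*\sigma.
\]
This is a probability measure supported in \(\{|a|\leq\eps/2\}\). It is carried
by the compact polar sets \(\eps a_jK\), and it has no atoms because
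\(a_j\neq0\). For \(n\geq1\), \eqref{eq:wolff} gives
\[
 \int a^n\,d\mu=\eps^n\Bigl(\sum_jr_j^2a_j^n\Bigr)\int s^n\,d\sigma=0.
 \qedhere
\]
\end{proof}

\section{From sources to model potentials}\label{sec:models}

Fix \(\rho\in(0,1)\), define \(r>0\) by \(r^2/(1+r^2)=\rho\), and put
\[
 U=\{|z|<r\},\qquad C=\CP^1\setminus U,\qquad \kappa=f(r)-\rho\log r.
\]
Thus \(C\) is a closed Fubini--Study disk of area \(1-\rho\). As a function of
\(\log|z|\), the potential \(f\) is strictly convex with derivative
\(|z|^2/(1+|z|^2)\). Its tangent line at \(|z|=r\) is \(\rho\log|z|+\kappa\),
so
\begin{equation}\label{eq:tangent}
 \rho\log|z|+\kappa<f(z)\qquad\text{for }|z|\neq r.
\end{equation}
Fix \(0<\eps<\min\{1,r\}\) so small that \(\rho\log\eps+\kappa<0\).

\begin{thm}[The model potential of a source]\label{thm:model}
For every \(\eps\)-source \(\mu\), the function
\[
 \phi_\mu=
 \begin{cases}
  \rho\,p_\mu+\kappa-f&\text{on }U,\\
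  0&\text{on }C
 \end{cases}
\]
is a normalized model potential with \(\{\phi_\mu=0\}=C\), and
\begin{equation}\label{eq:curvature}
 \omega+\ddc\phi_\mu=\one_C\,\omega+\rho\mu,
 \qquad
 \langle\omega+\ddc\phi_\mu\rangle=\one_C\,\omega.
\end{equation}
\end{thm}

For \(\mu=\delta_0\) this is the cap potential of \cite[Section~2]{Xiao26},
written in the coordinate centered at its pole.

\begin{proof}
Write \(p=p_\mu\) and \(\phi=\phi_\mu\).

\smallskip
\noindent\emph{Step 1: contact set and curvature.}
By Lemma~\ref{lem:potential}(i), we have \(\phi=\rho\log|z|+\kappa-f\) for
\(\eps\leq|z|<r\). This is negative by \eqref{eq:tangent}. For \(|z|<\eps\) we
have \(\phi<\rho\log\eps+\kappa<0\). Hence \(\phi\leq0\), with equality exactly
on \(C\).

By tangency, \(\phi\) is \(C^1\) and piecewise smooth near \(\partial U\), so
\(\ddc\phi\) has no mass on that circle. On \(U\), the function
\(f+\phi=\rho p+\kappa\) is subharmonic with \(\ddc(f+\phi)=\rho\mu\). Thus
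\(\phi\) is \(\omega\)-psh and the first identity in \eqref{eq:curvature}
holds. The second follows from (F2), since \(\phi\) is finite on \(C\) and
\(\mu\) is carried by countably many polar sets.

\smallskip
\noindent\emph{Step 2: the model property.}
Let \(A\geq0\) and \(v=P(\min\{\phi+A,0\})\). Then \(v\geq\phi\), and it
suffices to prove \(v\leq\phi\). This is clear on \(C\).

Take \(p_N\) and \(K_N\) from Lemma~\ref{lem:potential}(ii), with
\(R>\max\{1,r\}\). The function
\[
 h_N=v+f-\rho p_N-\kappa
\]
is subharmonic on \(\{|z|<R\}\setminus K_N\). Since \(p_N\geq p\), the bound
\(v\leq\phi+A\) gives \(h_N\leq A\) on \(U\setminus K_N\), and the bound
\(v\leq0\) gives \(h_N\leq0\) on \(\partial U\). By (F1) and the maximum
principle, \(h_N\leq0\) on \(U\setminus K_N\). Therefore
\[
 v+f\leq\rho p_N+\kappa
\]
almost everywhere on \(U\), and hence everywhere on \(U\), as both sides are
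subharmonic. Letting \(N\to\infty\) gives \(v\leq\phi\).
\end{proof}

\begin{proof}[Proof of Theorem~A]
Lemma~\ref{lem:existence} provides an atomless \(\eps\)-source \(\mu\). As
\(\mu\neq\delta_0\), there is \(\eps'<\eps\) with
\(\mu(\{|a|\geq\eps'\})>0\). An atomless \(\eps'\)-source \(\mu'\) is then an
\(\eps\)-source different from \(\mu\).

Put \(\phi=\phi_\mu\) and \(\psi=\phi_{\mu'}\). By Theorem~\ref{thm:model},
these are normalized model potentials with contact set \(C\) and non-pluripolar
measure \(\one_C\,\omega\), of mass \(1-\rho>0\). By \eqref{eq:curvature},
their curvature measures are distinct and have no atoms. Hence
\(\phi\neq\psi\), and (F3) shows that all Lelong numbers vanish and all
multiplier ideals are trivial.
\end{proof}

\section{From sources to weak geodesic rays}\label{sec:rays}

\subsection{A closed formula}

Write \(x=\log|z|\) on \(\CC^*\), and let
\[
 \chi(s)=\tfrac12\log\cosh(\max\{s,0\}),\qquad s\in[-\infty,\infty).
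\]
This function is convex and \(C^1\), with
\(\chi'(s)=\frac12\tanh(\max\{s,0\})\). It vanishes for \(s\leq0\) and is
strictly increasing for \(s\geq0\). From \(1+|z|^2=2|z|\cosh x\) we get
\begin{equation}\label{eq:split}
 \omega=\ddc\bigl(\chi(x)+\chi(-x)\bigr)\quad\text{on }\CC^*.
\end{equation}

Let \(\mu\) be an \(\eps\)-source, for any \(\eps\in(0,1)\). The function
\[
 q=\tfrac12(x+p_\mu)
\]
is the potential of the \(\eps\)-source \(\frac12(\delta_0+\mu)\). By
Lemma~\ref{lem:potential}(i), \(p_\mu\) is negative in the unit disk, and
\begin{equation}\label{eq:q}
 q=x\quad\text{for }|z|\geq1,\qquad
 q<x/2<0\quad\text{for }0<|z|<1.
\end{equation}

\begin{thm}[The ray of a source]\label{thm:ray}
For \(t\geq0\), define
\begin{equation}\label{eq:ray}
 u^\mu_t=\chi(q+t)-\chi(x)+\chi(-x-2t)-\chi(-x)\quad\text{on }\CC^*,
\end{equation}
and set \(u^\mu_t(0)=-t\) and \(u^\mu_t(\infty)=t/2\). Then \((u^\mu_t)\) is a
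bounded weak geodesic ray from zero. Its initial tangent does not depend on
\(\mu\): at every point of \(\CP^1\),
\[
 \dot u^\mu_0=\min\{h,h/2\},\qquad\text{where }h=\frac{|z|^2-1}{|z|^2+1}.
\]
\end{thm}

\begin{proof}
Write \(u_t=u^\mu_t\).

\smallskip
\noindent\emph{Step 1: initial data.}
By \eqref{eq:q}, at each point of \(\CC^*\) the values \(q\) and \(x\) are
either equal or both negative. Hence \(\chi(q)=\chi(x)\) and
\(\chi'(q)=\chi'(x)\). The first identity gives \(u_0=0\), and then
\(0\leq\chi'\leq\frac12\) gives
\[
 -t\leq u_t\leq t/2.
\]
The second identity, with \(h=\tanh x\), gives
\[
 \dot u_0=\chi'(x)-2\chi'(-x)=\min\{h,h/2\}.
\]
This includes the points where \(q=-\infty\), since \(\chi(q+t)\) vanishes
there for all \(t\). At \(0\) and \(\infty\) the formula for \(\dot u_0\) holds
by definition.

\smallskip
\noindent\emph{Step 2: the equation on \(\CC^*\times\HH\).}
Put \(t=\operatorname{Re}w\). By \eqref{eq:split},
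\[
 \pi^*\omega+\ddc u=\ddc(V+W),\qquad V=\chi(q+t),\quad W=\chi(-x-2t).
\]
The functions \(V\) and \(W\) are locally bounded and psh, because \(\chi\) is
convex, nondecreasing and nonnegative. So \(u\) is \(\pi^*\omega\)-psh on
\(\CC^*\times\HH\).

Now \(V\) vanishes on the open set \(\{q+t<0\}\), and \(W\) vanishes on the
open set \(\{x+2t>0\}\). These two sets cover \(\CC^*\times\HH\). Indeed, if
\(x+2t\leq0\), then \(|z|<1\), and \eqref{eq:q} gives
\[
 q+t<x/2+t\leq0.
\]
Thus \(V+W\) is locally equal to \(V\) or to \(W\), and it suffices to show
that \((\ddc V)^2=(\ddc W)^2=0\).

If \(g\) is pluriharmonic, then \((\ddc\chi(g))^2=0\). For a smooth convex
function in place of \(\chi\), this holds because the form is a multiple of
\(dg\wedge d^cg\). It follows for \(\chi\) by decreasing approximation and
(F4). Taking \(g=-x-2t\) settles \(W\).

For \(V\), fix \(R>1\) and take \(q_N\downarrow q\) and \(K_N\) as in
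Lemma~\ref{lem:potential}(ii). On \(\{0<|z|<R\}\times\HH\), the locally bounded
psh functions \(V_N=\chi(q_N+t)\) decrease to \(V\). Off the closed pluripolar
set \(K_N\times\HH\), the function \(q_N+t\) is pluriharmonic, so
\((\ddc V_N)^2\) vanishes there. By (F4), \((\ddc V_N)^2=0\), and hence
\((\ddc V)^2=0\).

\smallskip
\noindent\emph{Step 3: the points \(0\) and \(\infty\).}
Let \(t\) range over a bounded interval. By \eqref{eq:q}, formula
\eqref{eq:ray} reduces to
\begin{align*}
 u_t&=\tfrac12\log\frac{1+e^{4t}|z|^2}{1+|z|^2}-t
   &&\text{near }0,\\
 u_t&=\tfrac12\log\frac{1+e^{-2t}|z|^{-2}}{1+|z|^{-2}}+\frac t2
   &&\text{near }\infty.
\end{align*}
So \(u\) is smooth near \(\{0,\infty\}\times\HH\). Positivity of
\(\pi^*\omega+\ddc u\) and the vanishing of its square extend to these two
lines by continuity.
\end{proof}

\subsection{Two rays with the same tangent}

\begin{proof}[Proof of Theorem~B]
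Let \(\eps=e^{-T}\), and let \(\mu\neq\delta_0\) be an \(\eps\)-source, as
provided by Lemma~\ref{lem:existence}. Put \(u_t=u_t^{\delta_0}\) and
\(v_t=u_t^\mu\). By Theorem~\ref{thm:ray}, these are bounded weak geodesic rays
from zero with the same initial tangent. They agree at \(0\) and \(\infty\),
and on \(\CC^*\)
\[
 v_t-u_t=\chi(q+t)-\chi(x+t),\qquad q=\tfrac12(x+p_\mu).
\]
For \(|z|\geq\eps\) we have \(q=x\). For \(|z|<\eps\), both \(q\) and \(x\) are
less than \(-T\). Hence \(u_t=v_t\) for \(t\leq T\).

Since \(\mu\neq\delta_0\), there is a point of \(\CC^*\) where \(q\neq x\). At
that point \(v_t\neq u_t\) as soon as \(x+t>0\), because \(\chi\) takes each
positive value only once.
\end{proof}

\begin{rem}[Atomic sources suffice]
The Cantor set is needed only for Theorem~A. For Theorem~B one can take the
atomic source \(\mu=\sum_jr_j^2\delta_{\eps a_j/2}\) given directly by
\eqref{eq:wolff}.
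\end{rem}

\begin{rem}[Test curves]
The transform \(\widehat u_\tau=\inf_{t>0}(u_t-t\tau)\) is a bijection from
bounded weak geodesic rays starting at zero onto maximal test curves, and
\(\{\widehat u_\tau=0\}=\{\dot u_0\geq\tau\}\)
\cite[Theorem~4.1 and Section~5]{Darvas26}. Theorem~B therefore also yields two
distinct maximal test curves with the same zero-contact set at every parameter.
The first such pair was constructed in \cite[Proposition~5.1]{Xiao26}.
\end{rem}

\end{document}
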